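\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\IW}{\mathrm{I}_{W}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{Germs of integrable forms beyond minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pereira and Perrone showed that a component of the variety of integrable $1$-forms in a finite dimensional space $W$ has minimal degree if its codimension is at most $\rank(W)-2$. We allow codimension $\rank(W)-2+\delta$, for any $\delta\ge0$, and show that the degree exceeds the minimum by an amount bounded in terms of $\delta$ alone. Components of large degree are scrolls of sectional genus at most $\delta(\delta+1)/2$, and this bound is attained for every $\delta$.
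\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset\Omega^1(\mathbb C^n,0)$ be a finite dimensional vector space of germs of holomorphic $1$-forms. This paper concerns the irreducible components of
\[
\IW=\big\{\,[\omega]\in\mathbb P(W)\ \big\vert\ \omega\wedge d\omega=0\,\big\}.
\]
The {\bf rank} of $W$ is the dimension of the space of values of its elements at a general point.

Pereira and Perrone \cite[Theorem 1]{PP} proved that every component of codimension at most $\rank(W)-2$ is a variety of minimal degree. Their argument rests on an interpolation theorem for rational normal curves of integrable forms \cite{Panasyuk,BD}, which applies when rank and dimension agree. More recent work \cite{BP,Barbosa} derives transverse structures for foliations from special configurations in $\IW$. To our knowledge, the theorem of Pereira and Perrone has not been extended to larger codimension.

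\medskip

For an irreducible projective variety $\Sigma$ put
\[
e(\Sigma)=\dim\mathrm{Span}(\Sigma)-\dim\Sigma,\qquad \Delta(\Sigma)=\deg\Sigma-e(\Sigma)-1 .
\]
Thus $\Delta(\Sigma)=0$ means that $\Sigma$ has minimal degree.

\begin{THM}\label{T:1}
Let $\delta\ge0$ be an integer and let $\Sigma$ be an irreducible component of $\IW$ such that
\begin{equation}\label{E:hyp}
\mathrm{codim}_{\mathbb P(W)}\Sigma\le\rank(W)-2+\delta .
\end{equation}
Then $\Delta(\Sigma)\le4^\delta-2\delta-1$.
\end{THM}

The case $\delta=0$ is the theorem of Pereira and Perrone. For $\delta=1$ we obtain $\deg\Sigma\le e(\Sigma)+2$, which is sharp. No polynomial in $\delta$ can replace the bound of Theorem \ref{T:1}. However, much more is true once finitely many degrees are set aside for each $\delta$. Write $g(\Sigma)$ for the geometric genus of a general linear section of $\Sigma$ of dimension one.

\begin{THM}\label{T:2}
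Let $\Sigma$ be as in Theorem \ref{T:1} and suppose that $e(\Sigma)\ge4(\delta+2)^2$. Then $\Sigma$ is swept out by a one-parameter family of linear subspaces, and
\[
\Delta(\Sigma)\le\delta^2,\qquad g(\Sigma)\le\frac{\delta(\delta+1)}2 .
\]
\end{THM}

In Section \ref{S:examples} we construct components with $\Delta=g=\delta(\delta+1)/2$ for every $\delta$ and every $e\ge4(\delta+2)^2$. So the genus bound is sharp, and the bound on $\Delta$ is sharp up to a factor smaller than two. We also show that the first assertion needs a lower bound on $e(\Sigma)$ that is quadratic in $\delta$. We never assume that $\IW$ is reduced along $\Sigma$.

Our last result decides which varieties occur when $\delta=0$.

\begin{THM}\label{T:3}
Up to projective equivalence in their spans, the components of varieties $\IW$ of codimension at most $\rank(W)-2$ are exactly the following: linear spaces of positive dimension, rational normal scrolls (curves and cones included), the Veronese surface in $\mathbb P^5$, and the smooth quadrics of dimensions three and four.
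\end{THM}

The proofs start by writing the integrability condition at each point of $\mathbb C^n$ as a system of Pfaffians. Such systems appear in the study of syzygies as Grassmannian syzygies, and their link with rank two bundles is explained by von Bothmer \cite{Bothmer} and by Aprodu and Nagel \cite{AN}. From that viewpoint, the cases $\delta\le1$ of Theorem \ref{T:1} are close to Green's $K_{p,1}$ theorem \cite{Green}. The use of inner projections to follow syzygies and to count quadrics is borrowed from Ehbauer, Aprodu, Han and Kwak, see \cite{Aprodu,HK}. The last step of the genus estimate is an argument of Castelnuovo and Accola \cite{Accola}.

\section{Pfaffians and the proof of Theorem \ref{T:1}}

\subsection{Reduction to curves}\label{S:reduction}
Theorem \ref{T:1} is trivial for linear $\Sigma$, so let $e=e(\Sigma)\ge1$. Passing to a subspace of $W$ of codimension $c$ lowers the rank by at most $c$. Hence we may assume, keeping \eqref{E:hyp}, that $\Sigma$ spans $\mathbb P(W)$.

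A general subspace $W'\subset W$ has rank $\min(\dim W',\rank(W))$. If $\dim W'=e+2$, then $\Sigma\cap\mathbb P(W')$ is an irreducible non-degenerate curve with the same $e$, $\Delta$ and $g$ as $\Sigma$, and it is a component of $\mathrm I_{W'}$. To bound $\Delta$ and $g$ it therefore suffices to treat components $C$ in the following situation:
\begin{equation}\label{E:curve}
\begin{gathered}
C\subset\IW\text{ is an irreducible curve spanning }\mathbb P(W),\\
\dim W=m,\qquad \rank(W)\ge m-\delta .
\end{gathered}
\end{equation}

\subsection{Pfaffian spaces}\label{S:pfaffian}
Let $C\subset\mathbb P^{m-1}$ be any irreducible non-degenerate curve. Let $d$ be its degree, $e=m-2$ its codimension, and $F$ its function field. A rational trivialization of $\mathcal O_C(1)$ identifies the space $V$ of linear forms with a subspace of $F$.

For a general $t\in C$, the suffixes $(-t)$ and $(-2t)$ denote the subspaces of elements vanishing at $t$ to order at least one and two. If a quadric $q\in\Sym^2V$ contains $C$, its differential $d_tq$ at the evaluation functional of $t$ belongs to $V(-2t)$. This space has dimension $e$.

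For $u,u'\in F^2$ write $[u,u']=\det(u,u')$. If $U\subset F^2$ is a finite dimensional complex subspace, $[U,U]$ denotes the complex span of the brackets of its elements. We call $U$ a {\bf Pfaffian space} if $[U,U]\subset V$, and we call $m+1-\dim U$ its {\bf defect}. In this case $\Pf(U)\subset\Sym^2V$ is the span of the quadrics
\[
\Pf(u_1,u_2,u_3,u_4)=[u_1,u_2][u_3,u_4]-[u_1,u_3][u_2,u_4]+[u_1,u_4][u_2,u_3],
\]
with $u_i\in U$. They all vanish at $\lambda\in V^*$ exactly when the skew form $\lambda[\cdot,\cdot]$ on $U$ has rank at most two. In particular they contain $C$.

Given an $F$-line $\ell\subset F^2$, we can act by $\mathrm{SL}_2(F)$ to arrange that $\ell=0\oplus F$. We then set
\begin{equation}\label{E:AB}
A=\{y\mid(y,z)\in U\text{ for some }z\},\qquad B=\{z\mid(0,z)\in U\}.
\end{equation}
Then $\dim A+\dim B=\dim U$, and the span $AB$ of the products lies in $[U,U]$.

\begin{lemma}\label{L:conormal}
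Let $U\subset F^2$ be a finite dimensional complex subspace.
\begin{enumerate}
\item[(a)] If $U$ spans $F^2$ over $F$, then $\dim[U,U]\ge\dim U-1$.
\item[(b)] If $U$ is Pfaffian, $\Pf(U)\ne0$ and $t$ is general, then $d_t\Pf(U)$ equals
\[
N_U(t):=[U(-t),U(-t)],
\]
and has dimension at least $\dim U-3$. This is at least $e-\delta$ when $U$ has defect at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\ell$ through a non-zero element of $U$, so that $A$ and $B$ are non-zero. Comparing orders of vanishing at a point gives $\dim AB\ge\dim A+\dim B-1$.

For (b), complete a basis of $U(-t)$ by vectors $u_1,u_2$ with $[u_1,u_2](t)=1$. All other brackets of basis vectors vanish at $t$. So the only Pfaffians of basis vectors that contribute are the $\Pf(u_1,u_2,k,k')$ with $k,k'\in U(-t)$, and their differentials are $[k,k']$. The singular locus of a non-zero quadric is a proper linear subspace, so it does not contain $C$. Hence $N_U(t)\ne0$, and (a) applies to $U(-t)$.
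\end{proof}

Now suppose that $C$ satisfies \eqref{E:curve}. Represent $W$ on a ball, and let $X$ be the connected open subset where its values span a space of dimension $\rank(W)$. For $x\in X$ and $\omega\in W$ consider the constant $2$-form
\[
\beta_x(\omega)=ds\wedge\omega(x)+d\omega(x)
\]
on $\mathbb C\oplus\mathbb C^n$, where $s$ is the first coordinate. Its square is the value at $x$ of $2\,ds\wedge\omega\wedge d\omega+d(\omega\wedge d\omega)$. Call a subset of $X$ {\bf thick} if it lies in no proper analytic subset. For any thick $Y$, the form $\omega$ is integrable if and only if $\beta_x(\omega)^2=0$ for all $x\in Y$.

\begin{lemma}\label{L:forms}
For every $x\in X$ there is a Pfaffian space $U_x$ spanning $F^2$, with $\dim U_x\ge\rank(W)+1$, such that $\Pf(U_x)$ is spanned by the coefficients of $\beta_x(\omega)^2$. In particular $U_x$ has defect at most $\delta$, and $\IW$ is the zero set of $\sum_{x\in Y}\Pf(U_x)$ for every thick $Y$.
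\end{lemma}

\begin{proof}
Regard $\beta_x$ as a skew form on $\mathbb C^{n+1}$ with values in $W^*=V\subset F$. It is non-zero, and its square vanishes over $F$ because $C\subset\IW$. Hence $\beta_x(\xi,\xi')=[\alpha(\xi),\alpha(\xi')]$ for some linear map $\alpha:\mathbb C^{n+1}\to F^2$. Let $U_x$ be the image of $\alpha$ and put $u_0=\alpha(\partial/\partial s)$. The map $[u_0,\cdot]:U_x\to V$ kills $u_0$. Its image consists of the functionals $\omega\mapsto\omega(x)(\xi)$, so it has dimension $\rank(W)$. In particular $u_0\ne0$, and the lemma follows.
\end{proof}

\subsection{Inner projections}\label{S:projection}
Return to an arbitrary non-degenerate curve $C$, with $e\ge2$. Let $\mathcal U$ be a finite set of Pfaffian spaces $U$ of defect at most $\delta$ with $\Pf(U)\neq0$, and put $N_{\mathcal U}(t)=\sum_{U\in\mathcal U}N_U(t)$.

By the trisecant lemma, projection from a general point $p\in C$ maps $C$ birationally onto a curve $C'$ of degree $d-1$. Its space of linear forms is $V'=V(-p)$, and $\Delta(C')=\Delta(C)$.

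For $U\in\mathcal U$ write $U=U(-p)\oplus\mathbb Cu_1\oplus\mathbb Cu_2$. The spaces $U^i=U(-p)\oplus\mathbb Cu_i$ are Pfaffian for $C'$, of defect at most $\delta$. Let $\mathcal U'$ consist of all the $U^i$ with $\Pf(U^i)\ne0$; the others have $N_{U^i}(t)=0$.

Since $U(-p)$ spans $F^2$, we can modify $u_1,u_2$ by elements of $U(-p)$ so that they vanish at a given general point $t$. Then $N_U(t)=N_{U^1}(t)+N_{U^2}(t)+\mathbb C[u_1,u_2]$, and only the last summand fails to vanish at $p$. Consequently
\begin{equation}\label{E:proj}
N_{\mathcal U'}(t)=\sum_{U\in\mathcal U}\big(N_U(t)\cap V'\big).
\end{equation}

Say that $\mathcal U$ is {\bf linked} if any two of the spaces $N_U(t)$ have non-zero intersection for general $t$. By Lemma \ref{L:conormal}, this holds whenever $e>2\delta$.

\begin{prop}\label{P:projection}
Suppose that $\mathcal U$ is non-empty and linked.
\begin{enumerate}
\item[(a)] For general $t$ we have $N_{\mathcal U'}(t)=N_{\mathcal U}(t)\cap V'$.
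\item[(b)] Let $Q\supset\sum_{U\in\mathcal U}\Pf(U)$ be a vector space of quadrics containing $C$. Assume that $d_tQ=N_{\mathcal U}(t)$ for general $t$, and that $C$ is a component of the zero set $Z(Q)$. Then $C'$, $\mathcal U'$ and $Q'=Q\cap\Sym^2V'$ satisfy these assumptions on $C$, $\mathcal U$ and $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $U_0\in\mathcal U$. Since $(p,t)$ is general, there are $v_U\in N_U(t)\cap N_{U_0}(t)$ with $v_U(p)=1$. If $w=\sum w_U$ vanishes at $p$, with $w_U\in N_U(t)$, write
\[
w=\sum\big(w_U-w_U(p)v_U\big)+\sum w_U(p)v_U .
\]
The last sum lies in $N_{U_0}(t)\cap V'$, so (a) follows from \eqref{E:proj}.

In (b), the space $Q'$ contains the Pfaffians of $\mathcal U'$. Thus $N_{\mathcal U'}(t)\subset d_tQ'\subset d_tQ\cap V'$, and equality holds by (a). It remains to see that $C'$ is a component of $Z(Q')$. As $Q'$ is the kernel of $d_p$ on $Q$, we have
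\begin{equation}\label{E:Q}
Q=Q'+\sum_{U\in\mathcal U}\Pf(U).
\end{equation}
For every pair $U,\tilde U\in\mathcal U$, equal or not, choose a non-zero $v\in N_U(p)\cap N_{\tilde U}(p)$. Let $\Omega\subset Z(Q')$ be the open set where none of these linear forms vanishes. It meets $C'$. Let $[\lambda]\in\Omega$.

For each $U$ there are $k_1,k_2\in U(-p)$ with $\lambda[k_1,k_2]\ne0$. Extend $\lambda$ to $\lambda_U\in V^*$, choosing the value on $[u_1,u_2]$ so that $\Pf(k_1,k_2,u_1,u_2)$ vanishes. The quadrics $\Pf(k_1,k_2,k,u)$ with $k\in U(-p)$ belong to $Q'$. So $\Pf(k_1,k_2,\cdot,\cdot)$ vanishes identically at $\lambda_U$, that is,
\[
\lambda[k_1,k_2]\,\lambda_U[\cdot,\cdot]=\lambda[k_1,\cdot]\wedge\lambda[k_2,\cdot].
\]
Hence $\lambda_U$ is a zero of $\Pf(U)$.

Given $U,\tilde U$ and the corresponding $v$, take $q\in\Pf(U)$ and $\tilde q\in\Pf(\tilde U)$ with $d_pq=d_p\tilde q=v$. Since $q-\tilde q\in Q'$, the quadric $q$ vanishes at both $\lambda_U$ and $\lambda_{\tilde U}$. Write $q=v_0v+q'$ with $v_0(p)=1$ and $q'\in\Sym^2V'$. Then
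\[
\lambda_U(v_0)=-q'(\lambda)/\lambda(v)=\lambda_{\tilde U}(v_0).
\]
So the extensions all coincide. By \eqref{E:Q}, this formula defines a morphism $\Omega\to Z(Q)$. It is a section of the projection and maps $C'\cap\Omega$ onto a dense subset of $C$. An irreducible subvariety of $Z(Q')$ strictly containing $C'$ would therefore give one of $Z(Q)$ strictly containing $C$.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
Let $C$ be a component of $\IW$ as in \eqref{E:curve}. Put $Q=\sum_{x\in X}\Pf(U_x)$, and let $\mathcal U$ be a minimal set of spaces $U_x$ whose Pfaffians span $Q$. We can apply Proposition \ref{P:projection}(b) as long as the codimension exceeds $\max(1,2\delta)$.

We end with a curve of codimension $c\le\max(1,2\delta)$ that has the same $\Delta$ and is a component of an intersection of quadrics. It is then a component of the intersection of $c$ general linear combinations of these quadrics. By B\'ezout's theorem its degree is at most $2^c$. Thus $\Delta\le2^c-c-1\le4^\delta-2\delta-1$. \qed

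\section{Quadrics, lines and the proof of Theorem \ref{T:2}}

We first bound the degree when the Pfaffians cut out the tangent line at a general point of $C$. We then show that, for large $m$, an extra tangent direction produces a line in $\IW$.

\subsection{Counting quadrics}

\begin{prop}\label{P:count}
Let $C$ and $\mathcal U$ be as in Section \ref{S:projection}. If $N_{\mathcal U}(t)=V(-2t)$ for general $t$ and $e>\delta^2$, then $\Delta(C)\le\delta^2$.
\end{prop}

\begin{proof}
Successive general projections give curves $C_c$ of codimension $c=e,\dots,1$, with sets $\mathcal U_c$. Put $n_c=\dim N_{\mathcal U_c}(t)$. We claim that
\[
n_c\ge\min\big(c,2(c-\delta)\big).
\]
This holds for $c=e$. If $\mathcal U_c$ is linked, then $n_{c-1}\ge n_c-1$ by Proposition \ref{P:projection}(a). If not, two of the spaces $N_U(t)$ are in direct sum, and \eqref{E:proj} gives $n_{c-1}\ge2(c-\delta-1)$. The claim follows by descending induction.

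The quadrics through $C_c$ that are singular at the center of projection include those through $C_{c-1}$. The differentials at that point of all quadrics through $C_c$ span a space of dimension at least $n_c$. Hence the number of independent quadrics through $C$ is at least
\[
\sum_{c=1}^en_c\ \ge\ \binom{e+1}2-\sum_{c=1}^{2\delta}\min(c,2\delta-c)=\binom{e+1}2-\delta^2 .
\]
So the Hilbert function of $C$ satisfies $h_C(2)\le2e+3+\delta^2$.

A general hyperplane section $\Gamma$ of $C$ consists of $d$ points in linearly general position in $\mathbb P^e$. Castelnuovo's estimate \cite[Chapter III, \S2]{ACGH} gives
\[
h_C(2)\ge h_C(1)+h_\Gamma(2)\ge e+2+\min(d,2e+1).
\]
Since $e>\delta^2$, we conclude that $d\le e+1+\delta^2$.
\end{proof}

\subsection{Pencils attached to Pfaffian spaces}
Let $U$ be a Pfaffian space of defect at most $\delta$ and let $\ell$ be an $F$-line. Take $A,B$ as in \eqref{E:AB} and suppose that $2\le a=\dim A\le m$. For a set $T$ of $a-2$ general points, the subspace $A(-T)$ of elements vanishing on $T$ has a basis $y_0,y_1$. Put
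\[
f=y_1/y_0,\qquad M=y_0B .
\]
We call $(f,M)$ a {\bf pencil of size} $a$. Both $M$ and $fM$ lie in $V(-T)$, where they have codimension at most $(m-a+2)-(m+1-\delta-a)=\delta+1$.

Fix a non-zero derivation $\partial$ of $F$ over $\mathbb C$.

\begin{lemma}\label{L:pencils}
Let $(f_1,M_1)$ and $(f_2,M_2)$ be pencils of size at most $a$, possibly coming from different Pfaffian spaces. Suppose that $m\ge2(\delta+1)^2+2a$.
\begin{enumerate}
\item[(a)] We have $[\mathbb C(f_1,f_2):\mathbb C(f_1)]\le\delta+1$.
\item[(b)] Let $D:V\to F$ be $\mathbb C$-linear, and let $\theta_1,\theta_2\in F$ satisfy $D(f_iv)=f_iDv+\theta_iv$ for all $v\in M_i$. Then $\theta_1/\partial f_1=\theta_2/\partial f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\delta+1$, and let $V_0\subset V$ be the subspace of elements vanishing on $T_1\cup T_2$. Then $\dim V_0>2k^2$. Pass from $V(-T_i)$ to $V_0$ one point $t$ at a time. As $f_i$ or $1/f_i$ is regular at $t$, the equations $v(t)=(f_iv)(t)=0$ impose at most one condition on $M_i$. They impose none if the ambient space does not shrink. So after shrinking $M_i$ we may assume that $M_i$ and $f_iM_i$ lie in $V_0$ with codimension at most $k$.

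The $\mathbb C(f_1)$-linear map $M_1\otimes\mathbb C(f_1)\to V_0\otimes\mathbb C(f_1)$ given by $v\mapsto v\otimes f_1-f_1v\otimes1$ is injective, as one sees by clearing denominators and taking leading coefficients. Its image is killed by the multiplication map to $F$. Hence the $\mathbb C(f_1)$-span of $V_0$ in $F$ has dimension at most $k$.

The successive requirements $v,f_2v,\dots,f_2^{k-1}v\in M_2$ impose at most $k^2$ conditions on $v\in V_0$. For a non-zero solution, the elements $v,f_2v,\dots,f_2^kv$ lie in $V_0$, so they are dependent over $\mathbb C(f_1)$. This proves (a).

By (a) and symmetry, the irreducible relation
\[
P(f_1,f_2)=\sum_{j=0}^lp_j(f_1)f_2^{\,l-j}=0
\]
has degree at most $k$ in each variable. For $v\in V_0$ put $w_0=p_0(f_1)v$ and $w_j=f_2w_{j-1}+p_j(f_1)v$, so that $w_l=0$. Require successively that
\[
v,f_1v,\dots,f_1^{k-1}v\in M_1,\qquad w_0,\dots,w_{l-1}\in M_2 .
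\]
Each of these elements lies in $V_0$ once the previous requirements hold. So there are at most $2k^2$ conditions, and some $v\ne0$ satisfies them. We can now compute $Dw_l$ step by step from the two rules for $D$, obtaining
\[
0=Dw_l=P(f_1,f_2)Dv+(P_1\theta_1+P_2\theta_2)v ,
\]
where $P_1,P_2$ are the partial derivatives of $P$ at $(f_1,f_2)$. Thus $P_1\theta_1+P_2\theta_2=0$. Since also $P_1\partial f_1+P_2\partial f_2=0$ and $P_2\ne0$, we get (b).
\end{proof}

\subsection{From tangent vectors to lines}
The inclusion $\iota:V\to F$ is the generic point of $C$, seen as an element of $V^*\otimes F$. Let $U$ be a Pfaffian space spanning $F^2$, with coordinates $\alpha_1,\alpha_2:U\to F$. A $\mathbb C$-linear map $D:V\to F$ is tangent at $\iota$ to all the quadrics of $\Pf(U)$ exactly when $\alpha_1\wedge\alpha_2\wedge D[\cdot,\cdot]=0$. Equivalently, there is a $\mathbb C$-linear map $E=(E_1,E_2):U\to F^2$ with
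\begin{equation}\label{E:leibniz}
D[u,u']=[Eu,u']+[u,Eu']\qquad(u,u'\in U).
\end{equation}
We then say that $D$ is tangent to $U$. Both $\iota$ and $\partial$ are tangent to $U$. Adding a traceless $F$-linear endomorphism of $F^2$ to $E$ does not affect \eqref{E:leibniz}.

Let $a(U)$ be the least codimension in $U$ of its intersection with an $F$-line.

\begin{lemma}\label{L:rigid}
Suppose that $\delta\ge1$ and $m\ge3\delta+2$, and that $U$ has defect at most $\delta$ and $a(U)>5\delta$. If $D$ is tangent to $U$, then there are $b,c\in F$ such that $D=b\iota+c\partial$ on $[U,U]$.
\end{lemma}

\begin{proof}
Choose general points $t_1,\dots,t_{\delta+1}$ in succession. Let $U_i\subset U$ consist of the elements vanishing at $t_1,\dots,t_i$. Let $V_i\subset V$ consist of the $v$ for which $v$, $\partial v$ and $Dv$ vanish at these points. By \eqref{E:leibniz}, $[U_i,U_i]\subset V_i$.

Each $U_i$ has codimension at most $2\delta+2\le5\delta$, so it spans $F^2$. Lemma \ref{L:conormal}(a) then gives $\dim V_{\delta+1}\ge m-3\delta-2$. Hence $\dim V_i/V_{i+1}\le2$ for some $0\le i\le\delta$. Since $t_{i+1}$ is general, the restrictions of $\iota,\partial,D$ to $V_i$ are dependent over $F$. The first two are independent, because $\dim V_i\ge2$.

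After subtracting some $b\iota+c\partial$ from $D$, we may thus assume that $D(V_i)=0$. Then $D[U_i,U_i]=0$ and $\dim_{\mathbb C}D(V)\le3\delta$. We must show that $D[U,U]=0$.

Take $u_1,u_2\in U_i$ independent over $F$. The $F$-linear map that agrees with $E$ on $u_1,u_2$ is traceless, because $D[u_1,u_2]=0$. So we may assume that $Eu_1=Eu_2=0$. By \eqref{E:leibniz}, $E$ then vanishes on $U_i$. Suppose that $Eu\ne0$ for some $u\in U$. The map $u'\mapsto[Eu,u']=D[u,u']$ sends $U_i$ into $D(V)$. Its kernel has codimension at most $2\delta+3\delta$ in $U$ and lies in the line $F\cdot Eu$, contradicting $a(U)>5\delta$. So $E=0$.
\end{proof}

\begin{prop}\label{P:lines}
Let $C$ satisfy \eqref{E:curve}, with $\delta\ge1$ and $m\ge2(\delta+1)^2+10\delta$. Put $Q=\sum_{x\in X}\Pf(U_x)$. If $d_tQ\ne V(-2t)$ for general $t$, then a general point of $C$ lies on a line contained in $\IW$.
\end{prop}

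\begin{proof}
By hypothesis some $D\notin F\iota+F\partial$ is tangent to every $U_x$. It suffices to find $c\in F$ and a thick set $Y$ such that $\iota+s(D-c\partial)$ is a zero of $\Pf(U_x)$ for all $s\in\mathbb C$ and $x\in Y$. By Lemma \ref{L:forms}, evaluation at a general point of $C$ then gives the line. As $X$ is connected, one of the sets $\{x\mid a(U_x)>5\delta\}$ and $\{x\mid a(U_x)\le5\delta\}$ is thick. We take it as $Y$.

In the first case, Lemma \ref{L:rigid} gives $D=b_x\iota+c_x\partial$ on $[U_x,U_x]$. These spaces have codimension at most $\delta$ in $V$, so any two of them meet in dimension at least two. Hence $b_x=b$ and $c_x=c$ do not depend on $x\in Y$. On $[U_x,U_x]$ the map $\iota+s(D-c\partial)$ is then a multiple of $\iota$, which is enough.

In the second case, choose for each $x\in Y$ a line $\ell$ with $\dim A\le5\delta$, and use the coordinates of \eqref{E:AB}. Formula \eqref{E:leibniz} for two elements of $0\oplus B$ shows that $E_1(0,z)=\kappa z$ for some $\kappa\in F$. Subtracting the traceless map $(y,z)\mapsto(\kappa z,0)$, we may assume that $E_1$ factors through $A$. Then
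\[
D(yz)=E_1(y)z+yE_2(0,z)\qquad(y\in A,\ z\in B).
\]
Every pencil $(f,M)$ obtained from these data therefore satisfies $D(fv)=fDv+\theta v$ on $M$, with
\[
\theta=\big(y_0E_1(y_1)-y_1E_1(y_0)\big)/y_0^2 .
\]
By Lemma \ref{L:pencils}(b), the ratio $c=\theta/\partial f$ is the same for all these pencils and all $x\in Y$. If there are no pencils, put $c=0$.

Replace $D$ by $D-c\partial$ and each $E$ by $E-c\partial$. Now the skew form $yE_1(y')-y'E_1(y)$ vanishes on $\bigwedge^2A(-T)$ for general $T$. Under $\bigwedge^2A\simeq\bigwedge^{\dim A-2}A^*$ these lines correspond to wedge products of general evaluations, so they span $\bigwedge^2A$. Hence $E_1=\mu\alpha_1$ for some $\mu\in F$. This also holds, trivially, when $\dim A=1$. It follows that
\[
(\iota+sD)[\cdot,\cdot]=\alpha_1\wedge\big(\alpha_2+s\mu\alpha_2+sE_2\big),
\]
which has rank at most two.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}
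For $\delta=0$, Theorem \ref{T:1} and the classification recalled in Section \ref{S:minimal} show that $\Sigma$ is a rational normal scroll. So let $\delta\ge1$, and let $C$ be the curve section of Section \ref{S:reduction}. Here $m=e+2\ge4(\delta+2)^2+2$.

\smallskip
{\it The degree.} The curve $C$ is a component of $\IW$ and is not a line, so its general point lies on no line of $\IW$. Propositions \ref{P:lines} and \ref{P:count} give $\Delta\le\delta^2$.

\smallskip
{\it The genus.} Let $\tilde C$ be the normalization of $C$, of genus $g$. Let $L\subset F$ and $\mathcal E_x\subset F^2$ be the locally free sheaves on $\tilde C$ generated by $V$ and $U_x$. As $d=m-1+\Delta<2(m-1)$, Clifford's theorem shows that $L$ is non-special. So $m\le d+1-g$, that is, $g\le\Delta$. The bracket embeds $\det\mathcal E_x$ in $L$. If $H^1(\mathcal E_x)=0$ for some $x$, then
\[
m+1-\delta\le h^0(\mathcal E_x)\le d+2-2g ,
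\]
whence $2g\le\Delta+\delta\le\delta^2+\delta$, as required.

Otherwise Serre duality gives, for every $x$, a non-zero map $\mathcal E_x\to K_{\tilde C}$. Its generic kernel is a line $\ell$ for which $\dim A\le g\le\delta^2$. Let $\mathcal S$ be the set of functions $f$ of the pencils obtained from these lines. Lemma \ref{L:pencils}(a) applies to any two of them. Let $C^\circ$ be the set of smooth points of $C$ that lie on no other component of $\IW$.

We claim that for every finite $\Gamma\subset C^\circ$ some $f\in\mathcal S$ is injective on $\Gamma$. We may assume that $|\Gamma|\ge2$. For distinct points $p=[\omega]$ and $p'=[\omega']$ of $\Gamma$, the line $pp'$ is not contained in $\IW$. So for general $x$ we have $\beta_x(\omega)\wedge\beta_x(\omega')\ne0$ for all such pairs. The two factors are pulled back from the fibers $\mathcal E_x|_p$ and $\mathcal E_x|_{p'}$. Hence $U_x$ surjects onto the direct sum of these fibers.

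The line bundle $\mathcal A$ generated by $A$ is a quotient of $\mathcal E_x$, so $A$ surjects onto $\mathcal A|_p\oplus\mathcal A|_{p'}$. The kernel has dimension $\dim A-2$, so it meets $A(-T)$ trivially for general $T$. Thus $f(p)\ne f(p')$, which proves the claim.

Given $f\in\mathcal S$, the claim provides $f'\in\mathcal S$ injective on a general fiber of $f$. Then $\mathbb C(f,f')=F$, and Lemma \ref{L:pencils}(a) yields $\deg f\le\delta+1$.

Put $N=2g+1$. Choose successively $f_1,\dots,f_N\in\mathcal S$ and reduced fibers $\Gamma_i\subset C^\circ$ of $f_i$, with $f_j$ injective on $\Gamma_1\cup\dots\cup\Gamma_{j-1}$. Let $R_i=\Gamma_i+\dots+\Gamma_N$ and $R_{N+1}=0$. A sum of fibers of $f_i,\dots,f_N$ can be chosen to miss a given point of $\Gamma_i$ and to contain any set of at most $N-i$ other points of $\Gamma_i$. So $\Gamma_i$ imposes at least $\min(\deg f_i,N-i+1)$ conditions on $|R_i|$. By Riemann--Roch,
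\[
h^1(R_{i+1})-h^1(R_i)\le\max\big(0,\delta-(N-i)\big).
\]
Since $h^1(R_1)=0$, summation gives $g\le\delta+(\delta-1)+\dots+1$.

\smallskip
{\it The ruling.} Suppose that $k=\dim\Sigma\ge2$. Take a general surface section $S\subset\mathbb P(W')$ as in Section \ref{S:reduction}, so that $\dim W'=e+3$ and $\rank(W')\ge\dim W'-(\delta+1)$. A general quadric cuts on $S$ an irreducible non-degenerate curve. Proposition \ref{P:lines} applies to this curve with $\delta+1$ in place of $\delta$. Indeed, $e+3\ge2(\delta+2)^2+10(\delta+1)$, and $d_tQ$ vanishes on the tangent plane of $S$. So the component $S$ contains infinitely many lines, and is therefore covered by lines.

It follows that the lines of $\Sigma$ through a general point fill a cone of dimension at least $k-1$. Thus $\Sigma$ carries a family of lines of dimension at least $2k-3$. By a theorem of B.~Segre (see \cite{Rogora}), an irreducible $k$-dimensional variety with such a family is a linear space, a quadric, or a one-parameter family of spaces $\mathbb P^{k-1}$. As $e\ge2$, we are in the last case. \qed

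\section{Examples}\label{S:examples}

\subsection{Forms attached to a multiplication map}\label{S:mult}
Let $A\otimes B\to V$ be a surjection of finite dimensional vector spaces, written as a product. Choose bases $a_i$ and $b_j$, with dual coordinates $y_i$ and $z_j$. To $\lambda\in V^*$ attach the $1$-form
\[
\omega_\lambda=\sum_{i,j}\lambda(a_ib_j)\,(y_i\,dz_j-z_j\,dy_i)
\]
on $A\times B$, and let $W\simeq V^*$ be the space of these forms. If $\omega_\lambda$ is integrable, then $(d\omega_\lambda)^2=0$, so the matrix $\big(\lambda(a_ib_j)\big)$ has rank at most one. Conversely, in that case $\omega_\lambda=y\,dz-z\,dy$ for linear forms $y,z$, and this is integrable. So $\IW$ is the rank one locus of the matrix $(a_ib_j)$.

The rank of $W$ is that of $(a',b')\mapsto ab'-a'b$ at a general $(a,b)$. In all our examples $A$ and $B$ are the spaces of sections of a globally generated line bundle and a globally generated vector bundle on a connected projective manifold. General $a$ and $b$ vanish on no common divisor, so $ab'=a'b$ forces $a'/a$ to be constant. Therefore
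\[
\rank(W)=\dim A+\dim B-1 .
\]

\subsection{Plane curves}
Let $C$ be a smooth plane curve of degree $\delta+2$, with line class $H$ and genus $g=\delta(\delta+1)/2$. Fix $e\ge g+2\delta+2$ and a divisor $L$ of degree $e+1+g$, so that $\deg(L-2H)\ge2g-1$. Take $A=H^0(H)$, $B=H^0(L-H)$ and $V=H^0(L)$.

A functional $\lambda$ gives a matrix of rank at most one exactly when it kills $A_pB$ for some $p\in\mathbb P^2$, where $A_p$ is the space of linear forms vanishing at $p$. By the base point free pencil trick, $A_pB$ equals $V$ if $p\notin C$, and equals $H^0(L-p)$ if $p\in C$. Hence $\IW$ is the curve $C$ embedded by $|L|$. (Determinantal presentations of this kind are studied in \cite{EKS}.)

This curve has codimension $e$, while $\rank(W)=e+2-\delta$. So \eqref{E:hyp} holds with equality, and
\[
\Delta(C)=g(C)=\delta(\delta+1)/2 .
\]

\subsection{Veronese surfaces}\label{S:veronese}
Let $A$, $B$ and $V$ be the spaces of ternary forms of degrees $1$, $\delta+1$ and $\delta+2$. The same reasoning shows that $\IW$ is the Veronese embedding of $\mathbb P^2$ by forms of degree $\delta+2$. Its codimension is $e=\binom{\delta+4}2-3=\rank(W)-2+\delta$. This surface contains no line, so the lower bound on $e$ in Theorem \ref{T:2} has the right order of growth.

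\subsection{Segre varieties}
Let $\dim A=\dim B=k+1$ and $V=A\otimes B$. Then $\IW=\mathbb P^k\times\mathbb P^k$ has codimension $k^2$, and $\rank(W)=2k+1$. Thus \eqref{E:hyp} holds with $\delta=(k-1)^2$, whereas $\Delta=\binom{2k}k-k^2-1$. This rules out a polynomial bound in Theorem \ref{T:1}.

\section{Minimal degree and the proof of Theorem \ref{T:3}}\label{S:minimal}

By the theorem of del Pezzo and Bertini \cite{EH}, the varieties of minimal degree are the linear spaces, the quadrics, the rational normal scrolls, and the Veronese surface in $\mathbb P^5$ together with the cones over it. Quadrics of rank three and four are scrolls.

\subsection{Varieties that do not occur}
Let $\Sigma$ be a non-linear component satisfying \eqref{E:hyp} with $\delta=0$. It has minimal degree, and we may assume that it spans $\mathbb P(W)$. For general $x$, the set $Z_x=\{\beta_x(\omega)^2=0\}$ is a proper subset of $\mathbb P(W)$. Apply Lemmas \ref{L:conormal}(b) and \ref{L:forms} to an irreducible non-degenerate curve in $\Sigma$. At a general point of this curve, the differentials of the equations of $Z_x$ span a space of dimension at least $\rank(W)-2\ge e(\Sigma)$. Hence $\Sigma$ is a component of $Z_x$.

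If $\Sigma$ is a quadric, its equation is a Pfaffian, so it has rank at most six.

Suppose that $\Sigma$ is a cone with vertex $[\omega_0]$. For general $x$ we have $\beta_x(\omega_0)=\xi_1\wedge\xi_2\ne0$. Moreover $\beta_x(\omega_0)\wedge\beta_x(\omega)=0$ on $\Sigma$, and hence on $W$. So
\[
\beta_x(\omega)=c(\omega)\,\xi_1\wedge\xi_2+\xi_1\wedge\eta_1(\omega)+\xi_2\wedge\eta_2(\omega),
\]
where the $\eta_i$ are linear maps to a complement of $\langle\xi_1,\xi_2\rangle$. Then $Z_x$ is the union of the linear spaces $\{s_1\eta_1+s_2\eta_2=0\}$ for $(s_1:s_2)\in\mathbb P^1$. Its component $\Sigma$ must therefore contain a linear space of codimension one in $\Sigma$. This excludes the cones over the Veronese surface and over smooth quadrics of dimension at least three.

\subsection{Varieties that occur}
Linear spaces come from forms with constant coefficients, and the Veronese surface from Section \ref{S:veronese} with $\delta=0$. The forms $x_i\,dx_j-x_j\,dx_i$ on $\mathbb C^4$ span a space of rank three for which $\IW$ is the Pl\"ucker quadric. A general hyperplane in this space gives the smooth quadric threefold.

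For scrolls, let $\mathcal V$ be an ample vector bundle of degree $e+1$ on $\mathbb P^1$. Apply Section \ref{S:mult} to $A=H^0(\mathcal O(1))$, $B=H^0(\mathcal V(-1))$ and $V=H^0(\mathcal V)$. The rank one locus is the smooth scroll defined by $\mathcal V$. It has codimension $e$, and $\rank(W)=e+2$.

To obtain the cones over it, localize at a point where $y_0\ne0$ and add to $W$ the forms
\[
(y_1/y_0)^i\,(y_0\,dy_1-y_1\,dy_0),\qquad0\le i\le k .
\]
Adding a combination $\tau$ of these to $\omega_\lambda$ leaves $(d\omega_\lambda)^2$ unchanged. If $\omega_\lambda=y\,dz-z\,dy$ with $y\neq0$, then $(\omega_\lambda+\tau)/y^2$ is closed. So the new integrable locus is the cone over the scroll with vertex $\mathbb P^k$. Its codimension is still $e$, and the rank has not decreased. This completes the proof of Theorem \ref{T:3}. \qed

\begin{center}{\S}\end{center}

For $\delta\ge2$ we have not determined the largest value of $\Delta$ under the hypotheses of Theorem \ref{T:2}. It lies between $\delta(\delta+1)/2$ and $\delta^2$. One may ask whether plane curves, which maximize the genus, also maximize $\Delta$.

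\begin{thebibliography}{99}

\bibitem{Accola} R.~D.~M. Accola, \emph{On Castelnuovo's inequality for algebraic curves, I}, Trans. Amer. Math. Soc. 251 (1979), 357--373.

\bibitem{Aprodu} M.~Aprodu, \emph{On the vanishing of higher syzygies of curves}, arXiv:math/0110120.

\bibitem{AN} M.~Aprodu and J.~Nagel, \emph{Non-vanishing for Koszul cohomology of curves}, arXiv:math/0506057.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{Barbosa} G.~S. Barbosa, \emph{Linear spaces of rational integrable $1$-forms}, arXiv:2605.23749.

\bibitem{BP} G.~S. Barbosa and J.~V. Pereira, \emph{Unlikely intersections of codimension one foliations}, arXiv:2505.14873.

\bibitem{Bothmer} H.-C. Graf von Bothmer, \emph{Generic syzygy schemes}, arXiv:math/0403432.

\bibitem{BD} T.~B. Bouetou and J.~P. Dufour, \emph{Veronese curves and webs: interpolation}, Int. J. Math. Math. Sci. (2006), Art. ID 93142.

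\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem{EKS} D.~Eisenbud, J.~Koh and M.~Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. 110 (1988), 513--539.

\bibitem{Green} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem{HK} K.~Han and S.~Kwak, \emph{Sharp bounds for higher linear syzygies and classifications of projective varieties}, arXiv:1304.6376.

\bibitem{Panasyuk} A.~Panasyuk, \emph{On integrability of generalized Veronese curves of distributions}, Rep. Math. Phys. 50 (2002), 291--297.

\bibitem{PP} J.~V. Pereira and C.~Perrone, \emph{Germs of integrable forms and varieties of minimal degree}, Bull. Sci. Math. 134 (2010), 1--11.

\bibitem{Rogora} E.~Rogora, \emph{Varieties with many lines}, Manuscripta Math. 82 (1994), 207--226.

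\end{thebibliography}

\end{document}
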